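\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{times,geometry,amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\q}{\mathsf{q}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\setlist[enumerate]{label=(\roman*),align=left,leftmargin=*}

\title[Stability of backward propagation of chaos: a direct proof]
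{A direct proof of the stability\\ of backward propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Papapantoleon, Saplaouras and Theodorakopoulos says that a system of $N$ mean-field BSDEs, driven by martingales with independent increments, approaches a McKean--Vlasov BSDE when $N$ grows and the data converge at the same time.
We give a short, self-contained proof, which includes the convergence of the square and angle brackets.
We approximate the limiting solution by a process built from finitely many random choices, imitate these choices with the approximating martingales, and compare the result with the particle system through one \emph{a priori} estimate.
No Picard iterations, weak convergence of filtrations or earlier stability theorems are used.
The argument gives a stronger mode of convergence, and only the time integrals of the generators have to converge.
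We also show that a factor missing from the printed hypothesis on the generators has to be restored for the theorem to hold.
\end{abstract}

\maketitle\frenchspacing

\section{Introduction}

When $N$ backward stochastic differential equations (BSDEs) interact through their empirical measure, each of them is close, for large $N$, to a McKean--Vlasov BSDE.
This is the backward propagation of chaos; see Buckdahn, Djehiche, Li and Peng \cite{BDLP}, Lauri\`ere and Tangpi \cite{LT} and, for sharp rates, Gao, Hu and Wen \cite{GHW}.
Papapantoleon, Saplaouras and Theodorakopoulos extended it to general martingales in \cite{PST24}, and showed in \cite[Theorem 4.2]{PST} that it survives a simultaneous approximation of the data.
For instance, many players driven by fine random walks are close to the McKean--Vlasov equation driven by a Brownian motion.
The purpose of this note is to give a simpler proof of that theorem.

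Let $k\in\overline\N:=\N\cup\{\infty\}$ label the data and $i\le N$ the players.
In the notation explained in Sections \ref{sec:prelim} and \ref{sec:setting}, the mean-field system is
\begin{equation}\label{eq:MF}
\begin{aligned}
Y^{k,i,N}_t&=\xi^{k,i,N}+\int_t^{T^k}F^{k,i,N}_s\,\ud C^k_s-\int_t^{T^k}\ud I^{k,i,N}_s-\int_t^{T^k}\ud M^{k,i,N}_s,\\
F^{k,i,N}_s&:=f^k\big(s,Y^{k,i,N}_s,Z^{k,i,N}_sc^k_s,\Gamma^k(U^{k,i,N})_s,L^N(\mathbf Y^{k,N}_s)\big),\\
I^{k,i,N}&:=Z^{k,i,N}\cdot X^{k,i,\circ}+U^{k,i,N}\star\widetilde\mu^{k,i},
\end{aligned}
\end{equation}
where $L^N(\mathbf Y^{k,N}_s)$ is the empirical measure of $Y^{k,1,N}_s,\dots,Y^{k,N,N}_s$.
The McKean--Vlasov equation is
\begin{equation}\label{eq:MV}
\begin{aligned}
Y^{k,i}_t&=\xi^{k,i}+\int_t^{T^k}F^{k,i}_s\,\ud C^k_s-\int_t^{T^k}\ud I^{k,i}_s-\int_t^{T^k}\ud M^{k,i}_s,\\
F^{k,i}_s&:=f^k\big(s,Y^{k,i}_s,Z^{k,i}_sc^k_s,\Gamma^k(U^{k,i})_s,\mathcal L(Y^{k,i}_s)\big),\\
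I^{k,i}&:=Z^{k,i}\cdot X^{k,i,\circ}+U^{k,i}\star\widetilde\mu^{k,i},
\end{aligned}
\end{equation}
where $\mathcal L$ stands for the law.
The theorem asserts that $(Y^{k,i,N},I^{k,i,N},M^{k,i,N})$ converges to $(Y^{\infty,i},I^{\infty,i},0)$ as $(k,N)\to(\infty,\infty)$, together with the square and angle brackets.

The proof in \cite{PST}, the only one we know of, exchanges limits twice.
Propagation of chaos is first shown to be uniform in $k$, using the estimates of \cite{PST24} and the multiscale bound of Fournier and Guillin \cite{FG}.
The stability of \eqref{eq:MV} is then obtained by induction along the Picard scheme.
This method was used by Briand, Delyon and M\'emin \cite{BDM01,BDM02} for Brownian limits, and by Papapantoleon, Possama\"i and Saplaouras \cite{PPS23} in general; \cite{PST} refers to the latter for most of the induction.
It relies on the weak convergence of filtrations \cite{CMS}, the stability of martingale representations \cite{PPS19} and the stability of Doob--Meyer decompositions \cite{Memin}.

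Our route is shown in Table \ref{tab:plan}.
Given $\varepsilon>0$, we replace the arguments of the limiting generator by finitely many random choices among deterministic inputs.
The same choices can be made, with high probability, from the observation of the $k$-th martingale.
Running the equation \emph{forward} with these inputs gives an explicit process $\bar Y^k$, which converges as $k\to\infty$ because it is a finite sum of integrals of deterministic functions.
Independent copies of $\bar Y^k$ almost solve \eqref{eq:MF}, so they are close to its solution.
The only law of large numbers required is the one for variables with finitely many values.
Apart from textbook facts on stochastic calculus and the Skorokhod topology, we use only the measurable selection theorem.

\begin{table}[ht]
\centering
$\begin{array}{ccc}
Y^{k,i,N}&\overset{\text{Theorem \ref{thm:main}}}{\dashrightarrow}&Y^{\infty,i}\\[2mm]
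\text{\footnotesize Proposition \ref{prop:compare}}\ \Big|\ O(\varepsilon)&&O(\varepsilon)\ \Big|\ \text{\footnotesize Proposition \ref{prop:consistent}}\\[3mm]
\bar Y^k&\xrightarrow[k\to\infty]{\ \text{Proposition \ref{prop:consistent}}\ }&\bar Y^\infty
\end{array}$
\medskip
\caption{The three comparisons that make up the proof.}\label{tab:plan}
\end{table}

The ingredients have precedents.
That consistency and stability imply convergence is the principle of Lax and Richtmyer \cite{LR}.
Bounding the error of an approximate solution of a BSDE by its defect is the idea of the \emph{a posteriori} estimates of Bender and Steiner \cite{BS} and Han and Long \cite{HL}; see \cite{RSZ,FGa} for McKean--Vlasov equations.
The comparison with independent copies is the coupling of Sznitman \cite{Sz}.
In a fixed filtration, Hu and Peng \cite{HP} already proved stability under a hypothesis on the time integrals of the generators.
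What we add is the transfer of a finitely-valued approximate solution from one filtration to another, which takes care of $k$ and $N$ together.
It gives no rates; for those, in the case of random walks, see \cite{DGGLN}.

Two hypotheses of \cite{PST} need care.
The condition on the generators is printed without the factor $c^k$ that appears in \eqref{eq:MF}, and the terminal values must be identically distributed \emph{jointly} with the martingales.
Read otherwise, the statement is false; see Remarks \ref{rem:hyp} and \ref{rem:factor}.
With this understood, we prove all of its conclusions, under weaker assumptions.

Section \ref{sec:prelim} collects notation and standard inequalities, and Section \ref{sec:setting} lists the assumptions.
Section \ref{sec:stab} states the theorem and reduces it to two propositions, which are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

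We work on a complete probability space $(\Omega,\mathcal G,\Pm)$ and a bounded interval $[0,T]$, with the notation of Jacod and Shiryaev \cite{JS}.
Vectors and matrices carry the Euclidean norm $|\cdot|$, and $\int_a^b$ means $\int_{(a,b]}$.
We write $\|\cdot\|_r$ for the norm of $\mathbb L^r(\Pm)$, and $\Sp^r$ for the space of c\`adl\`ag processes with $\|H\|_{\Sp^r}:=\|\sup_{t\le T}|H_t|\,\|_r<\infty$.

\subsection{Martingales with independent increments}

Let $X=(X^\circ,X^\natural)$ be a square-integrable martingale in $\R^p\times\R^n$ with independent increments, null at $0$, and let $\mathbb F$ be the usual augmentation of its natural filtration.
Let $\mu$ be the jump measure of $X^\natural$, $\nu$ its compensator and $\widetilde\mu:=\mu-\nu$.
We call $X$ a \emph{driver} if $X^\natural$ is purely discontinuous and the stochastic integrals $Z\cdot X^\circ$ are orthogonal to the stochastic integrals $U\star\widetilde\mu$.
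In \cite{PST} this orthogonality comes from the condition $M_\mu[\Delta X^\circ|\widetilde{\mathcal P}]=0$.
All these integrals are $\R^d$-valued and square-integrable; pathwise integrals are written with $*$.
The objects $C$, $c$ and $K$ defined by
\[
C_t:=\Tr\ang{X^\circ}_t+|x|^2*\nu_t=\E|X_t|^2,\qquad
c:=\Big(\frac{\ud\ang{X^\circ}}{\ud C}\Big)^{1/2},\qquad
\nu(\ud s,\ud x)=K_s(\ud x)\,\ud C_s
\]
are deterministic \cite[II.4.15]{JS}.
By \cite[II.1.33]{JS},
\begin{equation}\label{eq:iso}
\E|U\star\widetilde\mu_T|^2\le\E\big[|U|^2*\nu_T\big],\quad\text{with equality if $C$ is continuous.}
\end{equation}

We use three standard consequences of the independence of the increments.
First, $\F_t$ is the completion of $\sigma(X_s,s\le t)$; in particular $\F_0$ is trivial.
Second, for deterministic $z$ and $u$, the martingale $\Xi=(z\cdot X^\circ+u\star\widetilde\mu,X)$ has independent increments, so that $\ang\Xi_t=\E[\Xi_t\Xi_t^\top]$.
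Third, enlarging $\mathbb F$ by an independent filtration changes neither $\nu$, nor the integrals and their brackets, and it preserves the orthogonality above.

\subsection{The \texorpdfstring{$\Gamma$}{Gamma} function}

Given a real Borel function $\Theta$ with $|\Theta(s,x)|\le|x|$ for $x\neq0$, put
\[
\Gamma(U)_s:=\int U(s,x)\Theta(s,x)K_s(\ud x)-\Delta C_s\int U(s,x)K_s(\ud x)\int\Theta(s,x)K_s(\ud x),
\]
the last term being $0$ if $\Delta C_s=0$.
This is the function of \cite[Section 2]{PST} with its terms multiplied out.
By \cite[II.1.33]{JS}, it is the density of $\ang{U\star\widetilde\mu,\Theta\star\widetilde\mu}$ with respect to $C$, and $\ud\ang{\Theta\star\widetilde\mu}\le\ud C$.
The Kunita--Watanabe inequality and orthogonality therefore give
\begin{equation}\label{eq:Gamma}
\big(|Zc|^2+|\Gamma(U)|^2\big)\,\ud C\le\ud\Tr\ang{Z\cdot X^\circ+U\star\widetilde\mu}.
\end{equation}

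\subsection{Brackets}

For a vector semimartingale $V$, let $[V]$ be the matrix of its quadratic covariations and $\ang V$ the compensator of $[V]$.
We use the seminorm $\q(V):=(\E\Tr[V]_T)^{1/2}$, which equals $\|V_T-V_0\|_2$ for a martingale.
Apply the Kunita--Watanabe inequality to $[V]-[V']=[V-V',V]+[V',V-V']$, and recall that compensation does not increase the expected total variation.
This yields, with a constant that depends only on the dimension,
\begin{equation}\label{eq:KW}
\big\|[V]-[V']\big\|_{\Sp^1}+\big\|\ang V-\ang{V'}\big\|_{\Sp^1}\le\mathrm{const}\cdot\q(V-V')\big(\q(V)+\q(V')\big).
\end{equation}

\subsection{Wasserstein distance}

Let $\W$ be the quadratic Wasserstein distance on the set $\mathcal P_2(\R^d)$ of laws with a finite second moment.
The obvious couplings give
\begin{equation}\label{eq:W}
\W\big(\mathcal L(\eta),\mathcal L(\eta')\big)\le\|\eta-\eta'\|_2,\qquad
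\W^2\big(L^N(\mathbf x),L^N(\mathbf x')\big)\le\frac1N\sum_{j=1}^N|x_j-x_j'|^2,
\end{equation}
and, if $m$ and $m'$ are carried by a finite set $S$,
\begin{equation}\label{eq:Wfinite}
\W^2(m,m')\le(\operatorname{diam}S)^2\sum_{y\in S}|m(\{y\})-m'(\{y\})|.
\end{equation}

\section{Setting}\label{sec:setting}

We keep the numbering of \cite[Section 3]{PST}.
For every $k\in\overline\N$ the data satisfy the following.

\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item\label{B1} The $X^{k,i}$, $i\in\N$, are i.i.d.\ drivers, stopped at a deterministic time $T^k$.
They come with $\mathbb F^{k,i}$, $\mu^{k,i}$, $\nu^k$, $C^k$ and $c^k$, and we set $\mathbb F^{k,(1,\dots,N)}:=\bigvee_{i\le N}\mathbb F^{k,i}$.
\item\label{B2} We have $\xi^{k,i}\in\mathbb L^2(\F^{k,i}_{T^k})$ and $\xi^{k,i,N}\in\mathbb L^2(\F^{k,(1,\dots,N)}_{T^k})$.
The law of $(X^{k,i},\xi^{k,i})$ does not depend on $i$.
\item\label{B3} The function $\Gamma^k$ is built from a deterministic $\Theta^k$.
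\item\label{B4} The generator $f^k:\R_+\times\R^d\times\R^{d\times p}\times\R^d\times\mathcal P_2(\R^d)\to\R^d$ is Borel, and there is a Borel function $\alpha^k\ge0$ such that $|f^k(s,y,z,\gamma,m)-f^k(s,y',z',\gamma',m')|^2$ is at most
\[
(\alpha^k_s)^4\big(|y-y'|^2+\W^2(m,m')\big)+(\alpha^k_s)^2\big(|z-z'|^2+|\gamma-\gamma'|^2\big).
\]
\item\label{B5} The jumps of $A^k:=\int_0^\cdot(\alpha^k)^2\,\ud C^k$ are bounded by a constant $\Phi^k$.
\end{enumerate}

Equation \eqref{eq:MF} is posed in $\mathbb F^{k,(1,\dots,N)}$ and \eqref{eq:MV} in $\mathbb F^{k,i}$.
In a solution, $Y\in\Sp^2$ is adapted, $M$ is a square-integrable martingale, null at $0$ and orthogonal to all integrals with respect to $X^{k,i,\circ}$ and $\widetilde\mu^{k,i}$, and all processes are stopped at $T^k$.

Fix a set $D^\circ$ of continuous functions $z:\R_+\to\R^{d\times p}$, dense for the seminorm $(\int|zc^\infty|^2\ud C^\infty)^{1/2}$.
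Fix also a set $D^\natural$ of continuous $\R^d$-valued functions with compact support in $\R_+\times(\R^n\setminus\{0\})$, dense in $\mathbb L^2(\nu^\infty)$.
The data converge in the following sense, for every $i\in\N$.

\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item\label{S1} $X^{\infty,i,\circ}$ is continuous and $X^{\infty,i,\natural}$ is quasi-left-continuous.
\item\label{S2} $X^{k,i}\to X^{\infty,i}$ in probability for the Skorokhod topology $\mathrm J_1$, and $X^{k,i}_\infty\to X^{\infty,i}_\infty$ in $\mathbb L^2$.
\item\label{S3} $X^{\infty,i}$ has the predictable representation property in $\mathbb F^{\infty,i}$. Thus $M^{\infty,i}=0$.
\item\label{S4} $\|\xi^{k,i,N}-\xi^{k,i}\|_2^2+\frac1N\sum_{j\le N}\|\xi^{k,j,N}-\xi^{k,j}\|_2^2\to0$ as $(k,N)\to(\infty,\infty)$.
\item\label{S5} $\xi^{k,i}\to\xi^{\infty,i}$ in $\mathbb L^2$.
\item\label{S6} $\sup_{k\in\overline\N}\int_0^\infty|f^k(s,0,0,0,\delta_0)/\alpha^k_s|^2\,\ud C^k_s<\infty$, where $0/0:=0$.
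\item\label{S7} $\overline A:=\sup_{k\in\overline\N}A^k_\infty<\infty$.
\item\label{S8} If $z\in D^\circ$, $u\in D^\natural$, and $a^k\to a^\infty$ a.s.\ in $\mathrm J_1$, where $\E\sup_t|a^k_t|^2<\infty$ for all $k\in\overline\N$, then the paths below are c\`adl\`ag and, a.s.\ in $\mathrm J_1$,
\[
f^k\big(\cdot,a^k,zc^k,\Gamma^k(u),\mathcal L(a^k_\cdot)\big)\longrightarrow f^\infty\big(\cdot,a^\infty,zc^\infty,\Gamma^\infty(u),\mathcal L(a^\infty_\cdot)\big).
\]
\item\label{S9} $\Phi^k\to0$.
\item\label{S10} $T^k\to T^\infty<\infty$.
\end{enumerate}

From \ref{S8} we only need the following consequence, derived in Lemma \ref{lem:S8}.
\begin{enumerate}[label=\textbf{(S8$^*$)}]
\item\label{S8*} If $z\in D^\circ$, $u\in D^\natural$, $\eta$ is a random vector with finitely many values and $\Pm(\eta=y)>0$, then
\[
\int_0^tf^k\big(s,y,z_sc^k_s,\Gamma^k(u)_s,\mathcal L(\eta)\big)\,\ud C^k_s
\longrightarrow\int_0^tf^\infty\big(s,y,z_sc^\infty_s,\Gamma^\infty(u)_s,\mathcal L(\eta)\big)\,\ud C^\infty_s
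\]
uniformly in $t$.
\end{enumerate}

\begin{remark}\label{rem:hyp}
(i) The remaining conditions of \cite{PST}, which involve a weight $\hat\beta$ and a contraction constant, are not used here.
They ensure that the solutions exist and are unique \cite{PST24}; our proof applies to any solutions.

(ii) In \cite{PST} the drivers and the $\xi^{k,i}$ are each said to be i.i.d., and the proof uses that the $Y^{k,i}$ have a common law.
So the joint condition in \ref{B2} is the intended one.
It cannot be dropped: for Brownian drivers $B^i$ on $[0,1]$, terminal values $(-1)^iB^i_1$ and $f=z+\int x\,m(\ud x)$, one finds $|Y^{k,i,N}_0|\to1$ along even $N$, whereas $|Y^{k,i}_0|=\mathrm e-1$.
\end{remark}

\begin{remark}\label{rem:factor}
In \cite{PST}, condition \ref{S8} is printed with $z$ in place of $zc^k$ and $zc^\infty$.
It is adapted from \cite{PPS23}, where the generator is a function of $Z$ itself, so that the factor is part of $f^k$.
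For equation \eqref{eq:MF} the printed form is not sufficient, as the following example shows.

Take $d=1$, $p=2$, $T^k=1$, $X^{k,i,\natural}=0$, and independent planar Brownian motions $X^{\infty,i,\circ}=(B^i,\widetilde B^i)$.
Let $h^k$ be the indicator of $\{t:\lfloor2kt\rfloor\text{ is even}\}$ and put
\[
\tau^k_t:=2\int_0^th^k_s\,\ud s,\qquad X^{k,i,\circ}_t:=\big(B^i_{\tau^k_t},\widetilde B^i_{2t-\tau^k_t}\big),\qquad t\le1.
\]
Let $\xi^{k,i,N}=\xi^{k,i}=B^i_1$ and $f^k(s,y,z,\gamma,m)=z_1$ for all $k\in\overline\N$.
All the printed assumptions hold, with $\alpha^k=1$, $\Phi^k=0$ and $\hat\beta$ large.
Here $C^k_t=2t$, $c^k=\operatorname{diag}(h^k,1-h^k)$ and $c^\infty=2^{-1/2}\mathrm{Id}$.
Every equation is solved with $Z=(1,0)$ and $M=0$.
Hence $Y^{k,i,N}_0=1$ for all finite $k$, while $Y^{\infty,i}_0=\sqrt2$, and there is no $\mathrm J_1$-convergence.

Lemma \ref{lem:S8} also gives a condition on the $c^k$ under which the printed form does suffice.
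\end{remark}

From now on $T:=T^\infty+1$, and we discard the finitely many $k$ with $T^k\ge T$.
All the equations can then be written with horizon $T$.
Let $F$ and $F'$ be the values of $f^k$ along two inputs $(y,Zc^k,\Gamma^k(U),m)$ and $(y',Z'c^k,\Gamma^k(U'),m')$, and let $I$ and $I'$ be the stochastic integrals of $(Z,U)$ and $(Z',U')$.
Then \ref{B4} and \eqref{eq:Gamma} give
\begin{equation}\label{eq:Lip}
\Big|\frac{F-F'}{\alpha^k}\Big|^2\ud C^k\le\big(|y-y'|^2+\W^2(m,m')\big)\,\ud A^k+\ud\Tr\ang{I-I'}.
\end{equation}
Moreover, for any process $F$, the Cauchy--Schwarz inequality and \ref{B5} give
\begin{equation}\label{eq:CS}
\Big(\int_0^T|F|\,\ud C^k\Big)^2\le\overline A\int_0^T\Big|\frac F{\alpha^k}\Big|^2\ud C^k,\qquad
\sum_{s\le T}|F_s\Delta C^k_s|^2\le\Phi^k\int_0^T\Big|\frac F{\alpha^k}\Big|^2\ud C^k.
\end{equation}

\section{Stability properties}\label{sec:stab}

Fix a player $i$.
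We write $X^k$, $\mathbb F^k$, $\mu^k$ for $X^{k,i}$, $\mathbb F^{k,i}$, $\mu^{k,i}$, and $Y,Z,U,F,I$ for the processes in \eqref{eq:MV} with $k=\infty$.
All the processes and brackets of interest are components of
\[
Q^{k,N}:=\big(Y^{k,i,N},I^{k,i,N},M^{k,i,N},X^k\big),\qquad Q:=\big(Y,I,0,X^\infty\big)
\]
and of their bracket matrices.

The Skorokhod topology is not linear, but convergence along a fixed sequence of time changes is.
Let $\Lambda$ be the Polish space of increasing homeomorphisms of $[0,T]$.
There are $\Lambda$-valued random variables $\lambda_k$ such that
\begin{equation}\label{eq:lambda}
\sup_{t\le T}|\lambda_k(t)-t|\vee\sup_{t\le T}|X^k_{\lambda_k(t)}-X^\infty_t|\longrightarrow0\quad\text{in probability.}
\end{equation}
Indeed, the infimum over $\Lambda$ of this expression is the Skorokhod distance on $[0,T]$.
It tends to $0$ in probability by \ref{S2}, as $X^\infty$ is continuous at $T$ \cite[Theorem 16.2]{Bill}.
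The pairs $(\omega,\lambda)$ that come within $1/k$ of the infimum form a set in $\mathcal G\otimes\mathcal B(\Lambda)$ with non-empty $\omega$-sections.
Since $\mathcal G$ is complete, such a set contains the graph of a measurable map \cite[Section 6.9]{Bog}.
The $\lambda_k$ need not be adapted, since they are only used to compare paths.

\begin{theorem}[Stability of backward propagation of chaos]\label{thm:main}
Assume \ref{B1}--\ref{B5} and \ref{S1}--\ref{S10}, where \ref{S8} may be replaced by \ref{S8*}.
Let $(\lambda_k)$ satisfy \eqref{eq:lambda}.
Then, as $(k,N)\to(\infty,\infty)$,
\begin{equation}\label{eq:main}
\big\|Q^{k,N}\circ\lambda_k-Q\big\|_{\Sp^2}
+\big\|[Q^{k,N}]\circ\lambda_k-[Q]\big\|_{\Sp^1}
+\big\|\ang{Q^{k,N}}\circ\lambda_k-\ang Q\big\|_{\Sp^1}\longrightarrow0.
\end{equation}
In particular, the $\mathrm J_1$-distance between $Q^{k,N}$ and $Q$ tends to $0$ in $\mathbb L^2$, and the $\mathrm J_1$-distances between $[Q^{k,N}]$ and $[Q]$, and between $\ang{Q^{k,N}}$ and $\ang Q$, tend to $0$ in $\mathbb L^1$.
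\end{theorem}

The three assertions of \cite[Theorem 4.2]{PST} are obtained by keeping the components $(Y,I,M)$, the blocks
\[
[Y],\quad[I],\quad[M],\quad[Y,X^\circ],\quad[Y,X^\natural],\quad[Y,M]
\]
of the square bracket, and the same six blocks of the angle bracket.

For $r\in\{1,2\}$ we write $H^k\Rightarrow_rH$ if $H\in\Sp^r$ has no fixed time of discontinuity and $\|H^k\circ\lambda_k-H\|_{\Sp^r}\to0$.
The letter $\kappa$ denotes constants that depend only on $\overline A$.

\begin{proof}
By Lemma \ref{lem:S8} we may assume \ref{S8*}.
Fix $\varepsilon\in(0,1]$.
In Subsection \ref{sub:approx} we construct, for every $k\in\overline\N$, a process $\bar Y^k$ and a stochastic integral $\bar I^k$.
Put
\begin{equation}\label{eq:QR}
\bar Q^k:=(\bar Y^k,\bar I^k,0,X^k),\qquad\bar R^k:=(\bar I^k,\bar I^k,0,X^k).
\end{equation}
Proposition \ref{prop:consistent} shows that
\begin{gather}
\bar Q^k\Rightarrow_2\bar Q^\infty,\qquad[\bar R^k]\Rightarrow_1[\bar R^\infty],\qquad\ang{\bar R^k}\Rightarrow_1\ang{\bar R^\infty},\label{eq:bottom}\\
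\|Q-\bar Q^\infty\|_{\Sp^2}+\q(Q-\bar R^\infty)\le\kappa\varepsilon,\label{eq:right}
\end{gather}
and Proposition \ref{prop:compare} shows that
\begin{equation}\label{eq:left}
\limsup_{(k,N)\to(\infty,\infty)}\Big(\|Q^{k,N}-\bar Q^k\|_{\Sp^2}+\q(Q^{k,N}-\bar R^k)\Big)\le\kappa\varepsilon.
\end{equation}
Time changes preserve supremum norms, so the first term of \eqref{eq:main} has upper limit at most $2\kappa\varepsilon$.
By \eqref{eq:bottom}, $\q(\bar R^k)\to\q(\bar R^\infty)$.
Hence $\q(\bar R^k)$ and $\q(Q^{k,N})$ have upper limits at most $\q(Q)+2\kappa$.
Apply \eqref{eq:KW} to the pairs $(Q^{k,N},\bar R^k)$ and $(Q,\bar R^\infty)$.
It follows that the other two terms of \eqref{eq:main} have upper limit at most $\mathrm{const}\cdot\kappa\varepsilon(\q(Q)+2\kappa)$.
Letting $\varepsilon\to0$ proves \eqref{eq:main}.

All processes are constant after $T$.
Extending $\lambda_k$ by the identity, we get convergence in probability for $\mathrm J_1$ on $\R_+$.
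The $\mathrm J_1$-metric is bounded, so the last assertion follows.
\end{proof}

\section{Proofs of the results used in Section \ref{sec:stab}}\label{sec:proofs}

\subsection{Auxiliary results: deterministic integrands}

The convergence $\Rightarrow_r$ is linear and can be checked componentwise.
The product of two sequences that converge for $\Rightarrow_2$ converges for $\Rightarrow_1$.
Deterministic functions that converge uniformly to a continuous limit converge for $\Rightarrow_2$.
We need three more rules.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item\label{r:fixed} If $H^k\Rightarrow_rH$, then $\sup_{s\le T}\|H^k_s-H_s\|_r\to0$.
\item\label{r:stop} If $H^k\Rightarrow_rH$, $s\le T$ and $\Pm(B_k\triangle B)\to0$, then $\one_{B_k}H^k_{\cdot\wedge s}\Rightarrow_r\one_BH_{\cdot\wedge s}$.
\item\label{r:mart} Let $H^k$ and $H$ be square-integrable martingales, each in its own filtration, and let $H$ have no fixed time of discontinuity.
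If $\sup_t|H^k_{\lambda_k(t)}-H_t|\to0$ in probability and $\limsup_k\|H^k_T\|_2\le\|H_T\|_2$, then $H^k\Rightarrow_2H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o_k(s)$ be the oscillation of $H$ over the times within distance $\sup_t|\lambda_k(t)-t|$ of $s$.
If $s_k\to s$, then $o_k(s_k)\to0$ in probability, because $H$ is a.s.\ continuous at $s$, and hence in $\mathbb L^r$ by domination.
By compactness, $\sup_s\|o_k(s)\|_r\to0$.
Since $\lambda_k(t)\wedge s=\lambda_k(t\wedge\lambda_k^{-1}(s))$,
\[
\sup_t|H^k_{\lambda_k(t)\wedge s}-H_{t\wedge s}|\le\sup_t|H^k_{\lambda_k(t)}-H_t|+o_k(s).
\]
Taking $t=T$ on the left gives \ref{r:fixed}.
We also get \ref{r:stop}, since the indicators add an error of at most $\one_{B_k\triangle B}\sup_t|H_t|$.

In \ref{r:mart}, $H^k_T\to H_T$ in probability, and therefore in $\mathbb L^2$ by the condition on the norms.
For $R>0$, Doob's inequality for the martingale closed by $H^k_T\one_{\{|H^k_T|>R\}}$ gives
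\[
\E\big(\sup\nolimits_t|H^k_t|-R\big)_+^2\le4\,\E\big[|H^k_T|^2\one_{\{|H^k_T|>R\}}\big].
\]
So the variables $\sup_t|H^k_t|^2$ are uniformly integrable, and Vitali's theorem applies.
\end{proof}

By \ref{S1}, \ref{S2} and \ref{r:mart}, $X^k\Rightarrow_2X^\infty$.
Since $C^k_t=\E|X^k_t|^2$, it follows from \ref{r:fixed} that
\begin{equation}\label{eq:C}
C^k\to C^\infty\text{ uniformly, and $C^\infty$ is continuous.}
\end{equation}
In particular, integrals with respect to $X^{\infty,\circ}$, $\widetilde\mu^\infty$ or $C^\infty$ have no fixed time of discontinuity.

The next lemma belongs to the classical limit theory of \cite[Chapters VI and VII]{JS}.
We include a proof, which is short because the compensators are expectations.

\begin{lemma}\label{lem:det}
Let $z\in D^\circ$, $u\in D^\natural$ and $\Xi^k:=(z\cdot X^{k,\circ}+u\star\widetilde\mu^k,X^k)$.
Then
\[
\Xi^k\Rightarrow_2\Xi^\infty,\qquad[\Xi^k]\Rightarrow_1[\Xi^\infty],\qquad\ang{\Xi^k}\Rightarrow_1\ang{\Xi^\infty}.
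\]
\end{lemma}

\begin{proof}
\emph{The It\^o integral.}
For a left-continuous step function $z'$ we have $z'\cdot X^{k,\circ}\Rightarrow_2z'\cdot X^{\infty,\circ}$ by Lemma \ref{lem:rules}\ref{r:stop}.
This extends to $z$, because $\|(z-z')\cdot X^{k,\circ}\|^2_{\Sp^2}\le4C^k_T\sup_{t\le T}|z_t-z'_t|^2$ and the $C^k_T$ are bounded.

\emph{The jump integral.}
Let $v$ be $u$ or $|u|^2$, and choose $\delta>0$ such that $v(s,x)=0$ for $|x|\le2\delta$.
We have
\[
v*\mu^k_{\lambda_k(t)}=\sum_{s\le t}v\big(\lambda_k(s),\Delta(X^{k,\natural}\circ\lambda_k)_s\big).
\]
When the expression in \eqref{eq:lambda} is below $\delta/2$, only the finitely many $s$ with $|\Delta X^{\infty,\natural}_s|>\delta$ contribute.
As $v$ is uniformly continuous, $(v*\mu^k)\circ\lambda_k\to v*\mu^\infty$ uniformly, in probability.
Next, $|v|+|v|^2\le\mathrm{const}\cdot|x|^2$, so \eqref{eq:iso} shows that $|v|*\mu^k_T=|v|\star\widetilde\mu^k_T+|v|*\nu^k_T$ is bounded in $\mathbb L^2$.
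Hence $v*\mu^k\Rightarrow_1v*\mu^\infty$.
By Lemma \ref{lem:rules}\ref{r:fixed}, the expectations $v*\nu^k$ converge uniformly to $v*\nu^\infty$.
The choice $v=u$ gives $u\star\widetilde\mu^k\Rightarrow_1u\star\widetilde\mu^\infty$.
The choice $v=|u|^2$ and \eqref{eq:iso} give
\[
\E|u\star\widetilde\mu^k_T|^2\le|u|^2*\nu^k_T\longrightarrow|u|^2*\nu^\infty_T=\E|u\star\widetilde\mu^\infty_T|^2.
\]
So Lemma \ref{lem:rules}\ref{r:mart} applies, and $\Xi^k\Rightarrow_2\Xi^\infty$.

\emph{The angle bracket.}
By Lemma \ref{lem:rules}\ref{r:fixed}, the deterministic functions $\ang{\Xi^k}_t=\E[\Xi^k_t(\Xi^k_t)^\top]$ converge uniformly to the continuous function $\ang{\Xi^\infty}$.

\emph{The square bracket.}
Fix a partition $(s_l)$ of $[0,T]$.
Put $\Xi^{k,l}:=\Xi^k_{\cdot\wedge s_{l+1}}-\Xi^k_{\cdot\wedge s_l}$ and $\Sigma^k:=\sum_l\Xi^{k,l}(\Xi^{k,l})^\top$.
Then $\Sigma^k\Rightarrow_1\Sigma^\infty$ by Lemma \ref{lem:rules}\ref{r:stop}.
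Integration by parts gives $\Sigma^k-[\Xi^k]=J^k+(J^k)^\top$, where $J^k:=\sum_l\int\Xi^{k,l}_-\,\ud(\Xi^{k,l})^\top$.
Since $\beta^k:=\Tr\ang{\Xi^k}$ is deterministic,
\[
\|J^k\|^2_{\Sp^2}\le4\sum_l\int_{s_l}^{s_{l+1}}\E|\Xi^{k,l}_{s-}|^2\,\ud\beta^k_s\le4\sum_l\big(\beta^k_{s_{l+1}}-\beta^k_{s_l}\big)^2,\qquad k\in\overline\N.
\]
As $k\to\infty$, the last sum tends to its value for $k=\infty$.
That value is arbitrarily small for a fine partition, because $\beta^\infty$ is continuous and increasing.
\end{proof}

\subsection{Auxiliary results: the approximate solution}\label{sub:approx}

An \emph{elementary input} for the $k$-th data consists of a partition $0=t_0<\dots<t_L=T$ and, for each $l<L$, an $\F^k_{t_l}$-measurable variable $\theta^k_l=(y^k_l,z^k_l,u^k_l)$ with finitely many values in $\R^d\times D^\circ\times D^\natural$.
It defines
\begin{gather*}
\big(\bar y^k_s,\bar Z^k_s,\bar U^k(s,x)\big):=\big(y^k_l,z^k_l(s),u^k_l(s,x)\big)\quad\text{for }s\in(t_l,t_{l+1}],\\
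\bar I^k:=\bar Z^k\cdot X^{k,\circ}+\bar U^k\star\widetilde\mu^k.
\end{gather*}

\begin{lemma}\label{lem:input}
For every $\varepsilon>0$ there are elementary inputs for all $k\in\overline\N$, on a common partition, such that
\begin{equation}\label{eq:eps}
\|I_T-\bar I^\infty_T\|_2\le\varepsilon,\qquad\sup_{0<s\le T}\|Y_s-\bar y^\infty_s\|_2\le\varepsilon,\qquad\Pm(\theta^k_l\ne\theta^\infty_l)\xrightarrow[k\to\infty]{}0,
\end{equation}
and such that $\theta^k_l$ takes its values in the finite set $S_l:=\{\theta:\Pm(\theta^\infty_l=\theta)>0\}$.
\end{lemma}

\begin{proof}
We begin with $k=\infty$.
By \eqref{eq:iso}, $\|I_T\|_2^2=\E\int_0^T|Zc^\infty|^2\ud C^\infty+\E[|U|^2*\nu^\infty_T]$.
By the monotone class theorem, $(Z,U)$ can be approximated in this norm by finite sums of terms $\one_B\one_{(a,b]}(z,u)$, with $B\in\F^\infty_a$ and $(z,u)$ deterministic and of finite norm.
Order the endpoints into a partition.
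On each $(t_l,t_{l+1}]$, such a sum equals one of finitely many deterministic pairs, selected in an $\F^\infty_{t_l}$-measurable way.
Replacing each pair by a nearby element of $D^\circ\times D^\natural$ gives the first bound.

The process $Y\in\Sp^2$ has no fixed time of discontinuity, so $s\mapsto Y_s$ is uniformly continuous in $\mathbb L^2$.
Refine the partition, which leaves $\bar I^\infty$ unchanged, and let $y^\infty_l$ be a finitely-valued function of $Y_{t_l}$ that is close to $Y_{t_l}$ in $\mathbb L^2$.
This gives the second bound.

For finite $k$ we use a standard argument; compare \cite{CMS}.
The set of $\eta\in\mathbb L^2(\F^\infty_t)$ whose distance to $\mathbb L^2(\F^k_t)$ tends to $0$ is closed.
By Lemma \ref{lem:rules}\ref{r:fixed}, it contains every bounded continuous function of finitely many $X^\infty_s$ with $s\le t$.
It is therefore all of $\mathbb L^2(\F^\infty_t)$.
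Now label the elements of $S_l$ by distinct integers, approximate the label of $\theta^\infty_l$ in $\mathbb L^2$ by $\F^k_{t_l}$-measurable variables, and round to the nearest label.
This defines $\theta^k_l$.
\end{proof}

Let $\bar m_s:=\mathcal L(\bar y^\infty_s)$, and recall that $Y_0$ is a constant.
For $k\in\overline\N$ we define
\begin{equation}\label{eq:Ybar}
\bar F^k_s:=f^k\big(s,\bar y^k_s,\bar Z^k_sc^k_s,\Gamma^k(\bar U^k)_s,\bar m_s\big),\qquad
\bar Y^k:=Y_0-\int_0^\cdot\bar F^k\,\ud C^k+\bar I^k.
\end{equation}
This is an explicit formula: no equation has to be solved.

\begin{proposition}[Consistency]\label{prop:consistent}
The processes in \eqref{eq:QR} satisfy \eqref{eq:bottom} and \eqref{eq:right}.
\end{proposition}

\begin{proof}
Each of $\bar I^k$, $[\bar R^k]$, $\ang{\bar R^k}$ and $\int_0^\cdot\bar F^k\ud C^k$ is a finite sum
\[
\sum_{l<L}\sum_{\theta\in S_l}\one_{\{\theta^k_l=\theta\}}\big(H^{k,l,\theta}_{\cdot\wedge t_{l+1}}-H^{k,l,\theta}_{\cdot\wedge t_l}\big),
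\]
where $H^{k,l,\theta}$ is the corresponding process for the deterministic input $\theta$ and the law $\mathcal L(y^\infty_l)$.
The $H^{k,l,\theta}$ converge by Lemma \ref{lem:det} in the first three cases, and by \ref{S8*} in the fourth.
Thus \eqref{eq:bottom} follows from Lemma \ref{lem:rules}\ref{r:stop}.

By \ref{S3}, $Y-\bar Y^\infty=I-\bar I^\infty-\int_0^\cdot(F-\bar F^\infty)\,\ud C^\infty$.
Doob's inequality gives $\|I-\bar I^\infty\|_{\Sp^2}\le2\varepsilon$.
By \eqref{eq:CS}, \eqref{eq:Lip}, \eqref{eq:W} and \eqref{eq:eps},
\[
\E\Big(\int_0^T|F-\bar F^\infty|\,\ud C^\infty\Big)^2\le\overline A\,(2\overline A+1)\,\varepsilon^2.
\]
Finally, $\q(Y-\bar I^\infty)=\q(I-\bar I^\infty)\le\varepsilon$, because $C^\infty$ is continuous.
This proves \eqref{eq:right}.
\end{proof}

\subsection{Auxiliary results: comparison with the mean-field system}

The following is the usual small-interval estimate for Lipschitz BSDEs, with time measured by $A^k$.
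Its constant does not depend on the dimension.

\begin{lemma}[\emph{A priori} estimate]\label{lem:apriori}
Suppose that $\Phi^k\le1/20$ and write $A=A^k$.
Let $V=V_0-\int_0^\cdot g\,\ud A+H\in\Sp^2$ be an adapted process in a Euclidean space, where $H$ is a square-integrable martingale, null at $0$.
Suppose that, for some constant $\eta$ and all $0\le a<b\le T$,
\begin{equation}\label{eq:hyp}
\E\int_a^b|g|^2\,\ud A\le10\int_a^b\big(\E|V_s|^2+\eta^2\big)\,\ud A_s+\E|H_b-H_a|^2.
\end{equation}
Then $\|V\|^2_{\Sp^2}+\E|H_T|^2+\E\int_0^T|g|^2\,\ud A\le\kappa\big(\E|V_T|^2+\eta^2\big)$.
\end{lemma}

\begin{proof}
Cut $[0,T]$ each time $A$ has grown by at least $1/20$ since the previous cut.
This gives at most $20\overline A+1$ intervals $[a,b]$, each with $A_b-A_a\le1/10$.
On one of them, put
\[
v(t):=\E|V_t|^2,\qquad h:=\E|H_b-H_a|^2,\qquad G:=\E\int_a^b|g|^2\,\ud A<\infty.
\]
For $t\in[a,b]$ we have $V_t+(H_b-H_t)=V_b+\int_t^bg\,\ud A$, and the two terms on the left are orthogonal in $\mathbb L^2$.
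So both $\sup_{[a,b]}v$ and $h$ are at most $2v(b)+G/5$.
Now \eqref{eq:hyp} gives
\[
G\le\sup\nolimits_{[a,b]}v+\eta^2+h\le4v(b)+\eta^2+\tfrac25G.
\]
Hence $G\le7(v(b)+\eta^2)$, and both $h$ and $v(a)+\eta^2$ are at most $4(v(b)+\eta^2)$.
Going backwards through the intervals and summing, we obtain the bounds on $H$ and $g$.
The bound on $V$ follows from $\sup_t|V_t|\le|V_T|+\int_0^T|g|\,\ud A+2\sup_t|H_t|$ and the inequalities of Cauchy--Schwarz and Doob.
\end{proof}

\begin{proposition}[Comparison]\label{prop:compare}
The estimate \eqref{eq:left} holds.
\end{proposition}

\begin{proof}
Let $N\ge i$, and let $k$ be so large that $\Phi^k\le1/20$.
Each $\theta^k_l$ is a.s.\ a Borel function of $X^{k,i}_{\cdot\wedge t_l}$.
Apply the same functions to $X^{k,j}$, and let $\bar y^{k,j}$, $\bar I^{k,j}$, $\bar F^{k,j}$ and $\bar Y^{k,j}$ be the resulting copies of the processes in \eqref{eq:Ybar}.
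By \ref{B1} and \ref{B2}, the triples $(\xi^{k,j},\bar y^{k,j},\bar Y^{k,j})$, $j\in\N$, are i.i.d.

To treat player $i$ and the average player at once, take the weights $w_j:=\one_{\{j=i\}}+1/N$, whose sum is $2$.
In the filtration $\mathbb F^{k,(1,\dots,N)}$, define processes $V$, $g$ and $H$ in $(\R^d)^N$ by
\begin{gather*}
V^j:=\sqrt{w_j}\,\big(Y^{k,j,N}-\bar Y^{k,j}\big),\qquad
g^j:=\sqrt{w_j}\,\frac{F^{k,j,N}-\bar F^{k,j}}{(\alpha^k)^2},\\
H^j:=\sqrt{w_j}\,\big(I^{k,j,N}-\bar I^{k,j}+M^{k,j,N}\big).
\end{gather*}
Then $V=V_0-\int_0^\cdot g\,\ud A^k+H$.
Put
\[
\rho^2:=\sup_{0<s\le T}\E|\bar Y^k_s-\bar y^k_s|^2,\qquad
\zeta^2:=\sup_{0<s\le T}\E\,\W^2\big(L^N(\bar y^{k,1}_s,\dots,\bar y^{k,N}_s),\bar m_s\big).
\]
The triangle inequality and \eqref{eq:W} give
\begin{align*}
\sum_{j\le N}w_j\,\E|Y^{k,j,N}_s-\bar y^{k,j}_s|^2&\le2\,\E|V_s|^2+4\rho^2,\\
\sum_{j\le N}w_j\,\E\,\W^2\big(L^N(\mathbf Y^{k,N}_s),\bar m_s\big)&\le6\big(\E|V_s|^2+\rho^2+\zeta^2\big).
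\end{align*}
Sum \eqref{eq:Lip} over the players with these weights, and recall that $M^{k,j,N}$ is orthogonal to $I^{k,j,N}-\bar I^{k,j}$.
This gives \eqref{eq:hyp} with $\eta^2=\rho^2+\zeta^2$.

We now bound $\zeta$, $\rho$ and $V_T$ as $(k,N)\to(\infty,\infty)$.
For $s\in(t_l,t_{l+1}]$, both measures in the definition of $\zeta$ are carried by a finite set that does not depend on $(k,N)$.
At each point of this set, their masses differ in $\mathbb L^1$ by at most $N^{-1/2}+\Pm(\theta^k_l\neq\theta^\infty_l)$.
So $\zeta\to0$ by \eqref{eq:Wfinite}.
Next, \eqref{eq:bottom}, Lemma \ref{lem:rules}\ref{r:fixed}, \eqref{eq:eps} and \eqref{eq:right} give
\[
\rho\longrightarrow\sup_{0<s\le T}\|\bar Y^\infty_s-\bar y^\infty_s\|_2\le\kappa\varepsilon.
\]
Finally, by \ref{S4}, \ref{S5}, \eqref{eq:bottom} and \eqref{eq:right},
\[
\|V_T\|_2\le\Big(\sum_{j\le N}w_j\|\xi^{k,j,N}-\xi^{k,j}\|_2^2\Big)^{1/2}+\sqrt2\,\|\xi^{k,i}-\bar Y^k_T\|_2
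\longrightarrow\sqrt2\,\|Y_T-\bar Y^\infty_T\|_2\le\kappa\varepsilon.
\]
Since $w_i\ge1$, Lemma \ref{lem:apriori} and orthogonality show that
\begin{equation}\label{eq:four}
\|Y^{k,i,N}-\bar Y^k\|^2_{\Sp^2}+\|I^{k,i,N}_T-\bar I^k_T\|^2_2+\|M^{k,i,N}_T\|^2_2+\E\int_0^T\Big|\frac{F^{k,i,N}-\bar F^k}{\alpha^k}\Big|^2\ud C^k
\end{equation}
has upper limit at most $\kappa\varepsilon^2$.

With Doob's inequality, this bounds everything in \eqref{eq:left} except the contribution of the drift to $\q(Y^{k,i,N}-\bar I^k)$.
For that term, \eqref{eq:CS} gives
\[
\q\Big(\int_0^\cdot F^{k,i,N}\ud C^k\Big)^2\le\Phi^k\,\E\int_0^T\Big|\frac{F^{k,i,N}}{\alpha^k}\Big|^2\ud C^k.
\]
Compare $\bar F^k$ with $f^k(\cdot,0,0,0,\delta_0)$ in \eqref{eq:Lip}.
By \ref{S6}, \ref{S7} and \eqref{eq:bottom}, $\E\int_0^T|\bar F^k/\alpha^k|^2\ud C^k$ is bounded in $k$.
So the expectation on the right has a finite upper limit by \eqref{eq:four}, and \ref{S9} completes the proof.
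\end{proof}

\begin{remark}
The same argument proves \eqref{eq:main} for the solutions of \eqref{eq:MV} as $k\to\infty$, which is the stability of McKean--Vlasov BSDEs \cite[Theorem 4.1]{PST}.
In the last proof, take $V:=Y^{k,i}-\bar Y^k$ and $\zeta:=\sup_s\|\bar y^k_s-\bar y^\infty_s\|_2$, and use $\W(\mathcal L(Y^{k,i}_s),\bar m_s)\le\|V_s\|_2+\rho+\zeta$.
\end{remark}

\subsection{Auxiliary results: the condition on the generators}

The last lemma uses only \ref{B4}, \eqref{eq:CS} and \eqref{eq:C}.

\begin{lemma}\label{lem:S8}
Condition \ref{S8} implies \ref{S8*}.
So does its printed form in Remark \ref{rem:factor}, provided that suitable versions of the $c^k$ converge to $c^\infty$ in $\mathrm J_1$ and $D^\circ$ is dense in $\mathbb L^2(\ud C^\infty)$.
\end{lemma}

\begin{proof}
We claim that if deterministic functions $\phi^k$ converge to $\phi$ in $\mathrm J_1$, then $\int_0^\cdot\phi^k\ud C^k\to\int_0^\cdot\phi\,\ud C^\infty$ uniformly.
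Choose time changes $\tau_k$ of $\R_+$, converging uniformly to the identity, such that $\phi^k\circ\tau_k\to\phi$ locally uniformly.
Then
\[
\int_0^{\tau_k(t)}\phi^k\,\ud C^k=\int_0^t\phi^k\circ\tau_k\,\ud(C^k\circ\tau_k),
\]
and $C^k\circ\tau_k\to C^\infty$ uniformly by \eqref{eq:C}.
On $[0,T+1]$ the function $\phi$ is a uniform limit of step functions, so the right-hand side converges uniformly to $\int_0^t\phi\,\ud C^\infty$.
This limit is continuous, so $\tau_k$ can be dropped on the left.
This proves the claim.

Now apply \ref{S8} to the constant processes $a^k\equiv\eta$.
On the event $\{\eta=y\}$, which has positive probability, it says that the deterministic integrands in \ref{S8*} converge in $\mathrm J_1$.
The claim gives \ref{S8*}.

The printed form gives, in the same way, \ref{S8*} with any $z'\in D^\circ$ in place of $zc^k$ and $zc^\infty$.
By \ref{B4} and \eqref{eq:CS}, this substitution changes the $k$-th integral by at most $(\overline A\int_0^T|zc^k-z'|^2\ud C^k)^{1/2}$.
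By the claim, this bound tends to its value for $k=\infty$, which can be made arbitrarily small by the choice of $z'$.
\end{proof}

\end{document}
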